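\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\pr}{\operatorname{pr}}

\title{Invariant Monopoles and the Slice-Torus Invariant $q_M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
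Iida and Taniguchi proved that the invariant $q_M$, defined from the $\Z_2$-equivariant Seiberg--Witten Floer cohomology of the double branched cover of a knot, is a slice-torus invariant. We give a simpler proof, which needs no gluing theorem for Bauer--Furuta invariants, no immersed surfaces and no contact invariants. A Weitzenb\"ock estimate shows that, for a suitable metric and reference connection, the cover carries no irreducible invariant monopole. This gives the rank one theorem, the genus bound and additivity. The value on torus knots comes from comparing two Poincar\'e series. The adjunction equality for symplectic surfaces follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Branched covers and concordance invariants}
A slice-torus invariant \cite{Li04,Le14} is a homomorphism on the smooth concordance group that bounds the slice genus from below and is sharp on positive torus knots. Iida and Taniguchi \cite{IT24} obtained one from the equivariant Seiberg--Witten theory of Baraglia and Hekmati \cite{BH}.

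For a knot $K\subset S^3$, let $\Sigma_2(K)$ be the double branched cover and $\s_0$ its spin structure. Write $\F=\F_2$. The covering involution gives a graded module
\[
\wt H^*_{\Z_2}(SWF(\Sigma_2(K),\s_0);\F)
\]
over $H^*(B\Z_2;\F)=\F[Q]$. Let $q^\dagger(K)$ be the least degree of a homogeneous element that is not $Q$-torsion, and put
\[
q_M(K)=q^\dagger(-K)-\tfrac34\sigma(K).
\]
Here $-K$ is the concordance inverse, and $\sigma(T(2,3))=-2$. The purpose of this paper is to give a short proof of the main theorem on $q_M$.

\begin{thm}[{\cite[Theorem 1.10]{IT24}}]\label{main}
The invariant $q_M$ takes integer values and has the following properties.
\begin{itemize}
\item[(i)] It depends only on the smooth concordance class.
\item[(ii)] $q_M(K_1\#K_2)=q_M(K_1)+q_M(K_2)$.
\item[(iii)] $q_M(K)\le g_4(K)$.
\item[(iv)] $q_M(T(p,q))=\frac12(p-1)(q-1)$ for coprime $p,q>0$.
\item[(v)] $q_M(K)\ge m(-K)-\frac34\sigma(K)$, where $m(K)$ is the least degree in which $\wh{HF}(\Sigma_2(K),\s_0)$ is nonzero.
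\item[(vi)] If $\Sigma_2(K)$ is an L-space, for instance if $K$ is quasi-alternating, then $q_M(K)=-\frac12\sigma(K)$.
\end{itemize}
\end{thm}

\subsection{The rank theorem and the adjunction equality}
The proof in \cite{IT24} rests on two further theorems. We reprove both, the first in a stronger form.

\begin{thm}\label{rank}
For every knot $K$, the fixed point set of the covering involution on $SWF(\Sigma_2(K),\s_0)$ is stably homotopy equivalent to a sphere. In particular, $\wt H^*_{\Z_2}(SWF(\Sigma_2(K),\s_0);\F)$ has rank one over $\F[Q]$, as in \cite[Theorem 1.16]{IT24}.
\end{thm}

\begin{thm}[{\cite[Theorem 1.13]{IT24}}]\label{adj}
Let $(X,\omega)$ be a weak symplectic filling of $(S^3,\xi_{\rm std})$. Let $S\subset X$ be a properly embedded connected symplectic surface whose boundary is a transverse knot $K$ and whose homology class is divisible by $2$. Then
\[
q_M(K)=g(S)+\tfrac12\langle c_1(\omega),[S]\rangle-\tfrac12[S]^2=\tfrac12(\slk(K)+1).
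\]
\end{thm}

\subsection{The method}
In \cite{IT24}, the rank theorem and the genus bound are proved by following Bauer--Furuta maps through homotopies of immersed surfaces. This uses equivariant composition and connected sum formulas, and the theorem that a product cobordism induces the identity. Property (iv) is deduced from Theorem~\ref{adj}. That in turn requires invariant symplectic forms on branched covers, two equivariant invariants defined on manifolds with conical ends, and a gluing theorem relating them. We replace all of this by two arguments.

The first is a vanishing theorem. The round metric pulls back to a metric of positive scalar curvature on $\Sigma_2(K)$ with cone angle $4\pi$ along the knot. Smoothing the cone creates negative curvature. A change of reference connection moves all of it onto one component of the spinor. For an invariant spinor that component is odd around the knot, and a Hardy inequality absorbs the curvature. So there are no irreducible invariant solutions, and Theorem~\ref{rank} follows. The genus bound then comes down to the degree of a map between spheres.

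The second is a dimension count. One disk in the blown-up four-ball produces a monomial ideal in the image of the $S^1\times\Z_2$-equivariant Floer cohomology associated with $T(2k,2k+1)$. Non-equivariant Floer homology bounds the size of this module from above, and the two sizes agree. This gives (iv), and Theorem~\ref{adj} becomes a corollary of Theorem~\ref{main}.

The count uses N\'emethi's formula for the Heegaard Floer homology of Seifert spaces \cite{Ne05}, together with the isomorphism between Seiberg--Witten and Heegaard Floer homology. In \cite{IT24} that isomorphism is needed for (v) but not for (iv). We do not construct the transverse knot invariant of \cite{IT24}.

\subsection{Related work}
Chen \cite{Ch} compared the numerical Seiberg--Witten invariants of a $3$-orbifold with $b_1>0$ with those of the underlying manifold. Hendricks, Lidman and Lipshitz \cite{HLL} suggested such a comparison as an approach to branched covers. Kang, Park and Taniguchi \cite{KPT} introduced the fixed point spectrum of Theorem~\ref{rank} as a knot invariant. Our Hardy inequality adapts the flux argument of Laptev and Weidl \cite{LW}.

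Graded roots were applied to branched covers of torus knots by Baraglia and Hekmati \cite{BH2}, who computed a different invariant $\theta$. The equivariant lattice model of \cite{KPT} describes the equivariant Floer cohomology of Seifert spaces by Euler classes, using gluing and adjunction relations. Proposition~\ref{ideal} is a description of the same kind, and our contribution there is the proof by counting. Lemma~\ref{dual} and the proof of (v) follow \cite{IT24}. The degree argument in Proposition~\ref{local} is the one applied there to $2$-knots.

\section{Review of equivariant Seiberg--Witten theory}\label{review}

Cohomology has coefficients in $\F$, and $E^+$ is the one-point compactification of a representation $E$.

\subsection{The Floer homotopy type}
Let $Y=\Sigma_2(K)$, with an invariant metric and spin connection $A_0$. The covering involution has two complex-linear lifts of order two to the spinor bundle, and they differ by a sign. We write $\tau$ for the involution and for either lift. The quaternionic symmetry $j$ exchanges the lifts, so $q^\dagger$ does not depend on this choice \cite[Remark 3.1]{IT24}.

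Put $G=S^1\times\langle\tau\rangle$ and $R=H^*(BG)=\F[U,Q]$. Let $\C_0$ and $\C_1$ be the representations of $S^1$-weight one on which $\tau$ acts by $1$ and $-1$. Their Euler classes are $U$ and $U_1=U+Q^2$.

On the Coulomb slice $V$, the gradient of the Chern--Simons--Dirac functional is $\mathsf l+\mathsf c$, where $\mathsf l=*d\oplus D_{A_0}$ and $\mathsf c$ consists of quadratic and cubic terms. Let $V^\mu_\lambda$ be the sum of the eigenspaces of $\mathsf l$ with eigenvalues in $(\lambda,\mu]$. For large $\mu$ and $-\lambda$, a large ball is an isolating neighborhood for the approximate flow on $V^\mu_\lambda$. Its Conley index $I(Y)$ is a finite pointed $G$-complex \cite{Man03,BH}. The set $I(Y)^{S^1}$ is equivalent to a representation sphere, and $S^1$ acts freely on its complement. Changing the choices changes $I(Y)$ only by suspension by representations. For $H\subset G$ one defines
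\[
\wt H^*_H(SWF(Y))=\wt H^{*+\nu(Y)}_H(I(Y)),\qquad \nu(Y)=\dim_\R V^0_\lambda+2n(Y),
\]
where $n(Y)$ is Manolescu's correction term.

\subsection{Standard properties}
We use the following facts. For (F1) and (F2), see \cite{Man03,Kh15} and \cite[\S\S2--4]{BH}.

\smallskip\noindent
\textbf{(F1) Duality.} With matching choices for $Y$ and $-Y$, there is an equivariant Spanier--Whitehead duality $\epsilon\colon I(Y)\wedge I(-Y)\to (V^\mu_\lambda)^+$, and $\nu(Y)+\nu(-Y)=\dim V^\mu_\lambda$.

\smallskip\noindent
\textbf{(F2) Bauer--Furuta maps.} Let $W$ be a compact connected oriented $4$-manifold with an involution and an equivariant spin$^c$ structure $\ft$. Suppose that $b_1(W)=0$ and $\partial(W,\ft)=\bigsqcup_i(Y_i,\s_0)$, with each $Y_i$ as above. There is a $G$-map
\[
BF_W\colon E^+\to (E')^+\wedge\textstyle\bigwedge_i I(Y_i).
\]
On $S^1$-fixed sets it is homotopic to the compactification of an equivariant linear injection with cokernel $H^+(W)$. The virtual representation $\cI(W)=E-E'$ equals $\ind^{APS}D_W+\sum_iV^0_\lambda(Y_i)-H^+(W)$, so
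\begin{equation}\label{dim}
\dim\cI(W)-\sum_i\nu(Y_i)=\frac{c_1(\ft)^2-\sigma(W)}4-b^+(W).
\end{equation}
If $\wh W=W\cup\bigcup_iW_i$ is closed, with $\partial W_i=-Y_i$, then additivity of the index gives
\begin{equation}\label{add}
\cI(W)+\sum_i\bigl(\cI(W_i)-V^\mu_\lambda(Y_i)\bigr)=\ind D_{\wh W}-H^+(\wh W).
\end{equation}

\smallskip\noindent
\textbf{(F3) Comparison.} There are isomorphisms $\wt H^{S^1}_*(SWF(Y))\cong HF^+_*(Y,\s_0)$ and $\wt H_*(SWF(Y))\cong\wh{HF}_*(Y,\s_0)$ \cite{LM18,KLT}. They preserve absolute gradings \cite{CG,HR,Ra}.

\smallskip\noindent
\textbf{(F4) Localization.} For a finite pointed $\Z_2$-complex $Z$, restriction gives a natural isomorphism $Q^{-1}\wt H^*_{\Z_2}(Z)\cong\wt H^*(Z^\tau)\otimes\F[Q^{\pm1}]$ \cite[III.3]{tD}.

\subsection{Branched covers of $4$-manifolds}\label{covers}
Let $\wh X$ be a closed connected negative definite $4$-manifold with $H_1(\wh X;\Z)=0$; we allow $b_2=0$. Let $X$ be the complement of finitely many open balls. Let $S\subset X$ be a properly embedded connected oriented surface that meets the $i$-th boundary sphere in a knot $K_i$. Assume that $[S]=2\ell$ in $H_2(X,\partial X;\Z)\cong H^2(\wh X;\Z)$.

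Cap off $S$ by Seifert surfaces pushed into the balls, and let $\pr\colon\wh W\to\wh X$ be the double cover branched along the resulting closed surface. Write $W$ for the part over $X$ and $W_i$ for the parts over the balls. All of these have $b_1=0$. The invariant part of their $H^+$ vanishes, because $\wh X$ is negative definite. Moreover
\begin{equation}\label{top}
\begin{aligned}
\sigma(W)&=2\sigma(X)-\tfrac12[S]^2+\textstyle\sum_i\sigma(K_i),\\
b^+(W)&=g(S)-\tfrac14[S]^2+\tfrac12\textstyle\sum_i\sigma(K_i).
\end{aligned}
\end{equation}
See \cite[Lemma 2.2]{Ba}, whose proof by capping off applies to any number of boundary components.

For each characteristic class $c\in H^2(\wh X;\Z)$ there is an invariant spin$^c$ structure $\ft_c$ on $\wh W$ with $c_1(\ft_c)=\pr^*(c-\ell)$ rationally. This is \cite[Proposition 2.5]{Ba}, applied to the complement of a small ball centered on the branch surface. The structure $\ft_c$ restricts to $\s_0$ on $\Sigma_2(K_i)$, since that is the only invariant spin$^c$ structure there.

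By the index theorem, the Dirac operator of $\ft_c$ has index $\frac18\bigl(2(c-\ell)^2-2\sigma(X)+2\ell^2\bigr)$. By the equivariant index theorem \cite{AS}, a lift $\tau$ of order two has trace $\pm\frac14\langle c-\ell,2\ell\rangle$ on the index. The sign depends only on the action of $\tau$ along the connected fixed surface, and it is reversed for $-\tau$. We take the lift with the plus sign, so that
\begin{equation}\label{index}
\ind D_{\wh W}=\frac{c^2-\sigma(X)}8\,\C_0+\frac{(c-2\ell)^2-\sigma(X)}8\,\C_1 .
\end{equation}
Twisting by a line bundle pulled back from $\wh X$ does not change the sign. We may therefore obtain all the $\ft_c$ from one of them by such twists, and then they agree equivariantly on each $W_i$.

If $c^2=\sigma(X)$, substituting \eqref{top} in \eqref{dim} gives
\begin{equation}\label{degree}
\dim\cI(W)-\sum_i\nu(Y_i)=-g(S)-\tfrac12\bigl(\langle c,[S]\rangle-[S]^2\bigr)-\tfrac34\sum_i\sigma(K_i).
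\end{equation}

\section{Rank theorem for equivariant Floer cohomology}

Fix $K$, put $Y=\Sigma_2(K)$, and fix a lift $\tau$. The letter $C$ denotes constants that are independent of the parameters $\varepsilon$, $\delta$ and $r_0$ below.

\subsection{A metric and a reference connection}
Let $g_S$ be the unit round metric on $S^3$. The normal exponential map gives coordinates $(t,r,\vartheta)$ near $K$, where $t$ is arclength. In them, $g_S$ differs from the flat metric $g_0=dt^2+dr^2+r^2d\vartheta^2$ by a smooth tensor vanishing along $K$. On $Y$ we use polar coordinates $(t,r,\theta)$ with $\vartheta=2\theta$, so $\tau$ is the rotation $\theta\mapsto\theta+\pi$. Let $\cN_r\subset Y$ be the tube of radius $r$, and let $D_r$ denote one of its meridian disks.

Fix a smooth nonincreasing function $h$ with $h(x)=1$ for $x\le0$ and $h(x)=1/x$ for $x\ge2$. Then $|h'|+|h''|\le Ch^2$. For $r_0>0$ and $0<\varepsilon<1$, set
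\[
\chi(r)=h\bigl(\varepsilon\log(r/r_0)\bigr),\qquad f=r(2-\chi),\qquad \psi=2-f'=\chi+r\chi'.
\]
We have $|r\chi'|+|r^2\chi''|\le C\varepsilon\chi^2$. Fix $\varepsilon$ so small that, for every $r_0$, we have $\chi/2\le\psi\le\chi$ and
\begin{equation}\label{profile}
0\le\psi\le1,\qquad r\le f\le 2r,\qquad |ff''|\le\tfrac12\psi^2 .
\end{equation}
Note that $f=r$ near $r=0$. On compact subsets of $(0,\infty)$, the function $\chi$ tends to zero with all its derivatives as $r_0\to0$.

Fix a cutoff function $\zeta_1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ put $\zeta=\zeta_1(r/\delta)$, and define a smooth invariant metric and a closed invariant $2$-form on $Y$ by
\[
g=\zeta\,(dt^2+dr^2+f^2d\theta^2)+(1-\zeta)\pr^*g_S,\qquad
\Omega=\tfrac12\,d(\zeta\psi)\wedge d\theta .
\]
Since $H^2(Y;\R)=0$, there is an invariant imaginary $1$-form $b$ with $db=\pm i\Omega$; we choose the sign in a moment. Put $B=A_0+b$. The Weitzenb\"ock formula reads
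\[
D_B^2=\nabla_B^*\nabla_B+\cR,\qquad \cR=\tfrac14\operatorname{scal}_g+\rho(db),
\]
where $\rho$ is Clifford multiplication.

Outside $\cN_{2\delta}$ we have $\cR=3/2$. On the shell $\cN_{2\delta}\setminus\cN_\delta$, the derivatives of order $i\le2$ of $(1-\zeta)(g_S-g_0)$ are $O(\delta^{1-i})$, while $f\to2r$ and $\Omega\to0$ smoothly as $r_0\to0$. So for each $\delta$ we can and do choose $r_0$ such that
\begin{equation}\label{shell}
|\cR|\le C/\delta\quad\text{on }\cN_{2\delta}\setminus\cN_\delta .
\end{equation}

On $\cN_\delta$ the metric is the product of a circle with a disk of Gauss curvature $\kappa=-f''/f$, and $\Omega=\frac12\kappa\,dA$, where $dA$ is the area form of the disk. The spinor bundle splits into the two eigenlines of $\rho(dt)$. As $dt$ is parallel, every spin$^c$ connection preserves this splitting. Along the axis, $\tau$ covers a rotation by $\pi$, so it acts by $+1$ on one line $L_0$ and by $-1$ on the other line $L_1$. The endomorphism $\rho(db)$ acts on the two lines by $\pm\kappa/2$. We choose the sign of $b$ so that
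\begin{equation}\label{potential}
\cR|_{L_0}=0,\qquad \cR|_{L_1}=\kappa\ge-\frac{\psi^2}{2f^2}\qquad\text{on }\cN_\delta .
\end{equation}
If $e_1,e_2$ is an orthonormal frame of the disk and $F$ is the curvature of $\nabla_B$, then $\cR=\rho(e_1)\rho(e_2)F(e_1,e_2)$. Since $\rho(e_1)\rho(e_2)=\pm i$ on each line, the curvature of $L_1$ is $\pm i\kappa\,dA$. Its flux through $D_r$ is therefore $\pm2\pi i(f'-1)=\pm2\pi i(1-\psi)$.

\subsection{A Hardy inequality}
\begin{lem}\label{hardy}
Let $a$ be an invariant imaginary $1$-form and $\beta$ an invariant section of $L_1$, both on $\cN_\delta$. With all integrals and norms taken over $\cN_\delta$,
\[
\int\frac{\psi^2}{f^2}|\beta|^2\le\int|\nabla_{B+a}\beta|^2+2\|da\|_{L^2}\|\beta\|^2_{L^4}.
\]
\end{lem}

\begin{proof}
Fix $t$, and trivialize $L_1$ over $D_\delta$ by radial parallel transport for $B+a$. The connection is invariant and $\tau=-1$ at the center, so $\beta$ becomes an odd function. On the circle $\partial D_r$ the connection is $\partial_\theta+iw(\theta)$, where $w$ is $\pi$-periodic. By Stokes' theorem, $w$ has mean
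\[
\bar w=\pm(1-\psi)+\varphi,\qquad \varphi=\frac1{2\pi i}\int_{D_r}da .
\]
A $\pi$-periodic gauge transformation of the circle makes $w$ constant. The function $\beta$ still has only odd Fourier modes, and the distance from $\bar w$ to the odd integers is at least $\psi-|\varphi|$. As $0\le\psi\le1$, the square of this distance is at least $\psi^2-2|\varphi|$. Hence
\begin{equation}\label{circle}
\int_{\partial D_r}|\nabla_{B+a}\beta|^2\ge\frac{\psi^2-2|\varphi|}{f^2}\int_{\partial D_r}|\beta|^2 .
\end{equation}

Let $\mathsf m(t,r)$ be the mean of $|da|$ over $D_r$. Since $f'\ge1$, the area of $D_r$ is at most $2\pi\int_0^rff'=\pi f^2$. Thus $2|\varphi|/f^2\le\mathsf m$. Hardy's classical inequality
\[
\int_0^T\Bigl(\frac1x\int_0^xy\Bigr)^2dx\le4\int_0^Ty^2,
\]
with $x$ the area of $D_r$ and $y$ the mean of $|da|$ over $\partial D_r$, gives $\|\mathsf m\|_{L^2}\le2\|da\|_{L^2}$. Now integrate \eqref{circle} in $r$ and $t$, and apply the Cauchy--Schwarz inequality to $\int\mathsf m|\beta|^2$.
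\end{proof}

\subsection{Vanishing of invariant monopoles}
\begin{prop}\label{vanish}
If $\delta$ is small enough, then for $u\in\{0,1\}$ every invariant solution of
\[
D_{B+a}\Phi=0,\qquad \rho(da)=u\,(\Phi\Phi^*)_0
\]
has $\Phi=0$.
\end{prop}

\begin{proof}
Put $\nabla=\nabla_{B+a}$. We have $|da|=\frac u2|\Phi|^2$, and the Weitzenb\"ock formula gives
\[
0=\int_Y|\nabla\Phi|^2+\langle\cR\Phi,\Phi\rangle+\frac u2|\Phi|^4 .
\]
Let $\beta$ be the $L_1$-component of $\Phi$ on $\cN_\delta$. By \eqref{potential} and Lemma~\ref{hardy},
\[
-\int_{\cN_\delta}\langle\cR\Phi,\Phi\rangle\le\frac12\int_{\cN_\delta}\frac{\psi^2}{f^2}|\beta|^2
\le\frac12\int_{\cN_\delta}|\nabla\Phi|^2+\frac u2\int_{\cN_\delta}|\Phi|^4 .
\]
Consequently
\[
\frac12\int_Y|\nabla\Phi|^2+\int_{Y\setminus\cN_\delta}\langle\cR\Phi,\Phi\rangle\le0.
\]
The tube $\cN_{2\delta}$ has volume at most $C\delta^2$. So Kato's inequality, \eqref{shell} and H\"older's inequality show that $v=|\Phi|$ satisfies
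\[
\int_Y\tfrac12|dv|^2+\tfrac32v^2\le\frac C\delta\int_{\cN_{2\delta}}v^2\le C\delta^{1/3}\|v\|_{L^6}^2 .
\]
The function $v$ descends to $S^3$. By \eqref{profile}, the metrics $g$ and $\pr^*g_S$ are uniformly equivalent, independently of $\delta$ and $r_0$. The Sobolev inequality of the round sphere therefore bounds the left side below by $C^{-1}\|v\|_{L^6}^2$. For small $\delta$ this forces $v=0$.
\end{proof}

\subsection{Proof of the rank theorem}
\begin{proof}[Proof of Theorem~\ref{rank}]
Use the metric $g$, with $\delta$ as in Proposition~\ref{vanish}. The space $I(Y)^\tau$ is the Conley index of the approximate flow on $(V^\mu_\lambda)^\tau$. We deform this flow to a linear one. Put $\mathsf b(a,\Phi)=(0,\rho(b)\Phi)$, and consider on $V^\tau$ the path of vector fields
\[
\mathsf l+s\,\mathsf b+\mathsf c\quad(s\text{ from }0\text{ to }1),\qquad\text{followed by}\qquad
\mathsf l+\mathsf b+u^{-1}\mathsf c(u\,\cdot)\quad(u\text{ from }1\text{ to }0).
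\]
The last term is a polynomial in $u$ that vanishes at $u=0$. We claim that one ball contains all bounded trajectories of all these fields.

On the first segment, the field is the Seiberg--Witten gradient with reference connection $A_0+sb$. In other words, the equations are perturbed by the smooth exact form $s\,db$. This adds only the bounded term $s\rho(db)$ to the Weitzenb\"ock formula. The usual compactness theorem \cite[Proposition 1]{Man03}, \cite[\S5]{KM07} thus gives a bound that is uniform in $s$.

At $u=1$, the only critical point in $V^\tau$ is $0$, by Proposition~\ref{vanish} and $b_1(Y)=0$. A bounded gradient trajectory accumulates at critical points at both ends. The functional is then constant along it, so the trajectory is $0$. For $0<u<1$ the flow is conjugate to this one by scaling. At $u=0$ the field is the self-adjoint operator $*d\oplus D_B$, which is invertible on $V^\tau$ by Proposition~\ref{vanish}. Again the only bounded trajectory is $0$. This proves the claim.

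Approximate trajectories that stay in a fixed ball subconverge to exact trajectories as the cutoffs tend to infinity. This is the proof of \cite[Proposition 3]{Man03}, and it allows a compact family of parameters, as in the proof of metric independence there. So for large cutoffs one ball is an isolating neighborhood along the whole path, and the Conley index does not change. At the end of the path the flow is linear with an isolated invariant set. It is therefore hyperbolic, and its Conley index is a sphere.

Other choices change $I(Y)^\tau$ only by suspension. The assertion about the rank follows from (F4).
\end{proof}

\section{The concordance invariant $q_M(K)$}

\subsection{The genus bound}
\begin{lem}\label{dual}
We have $q^\dagger(-K)=-q^\dagger(K)$. Hence $q_M(K)=-q^\dagger(K)-\frac34\sigma(K)$ and $q_M(-K)=-q_M(K)$.
\end{lem}

\begin{proof}
The Borel cohomology of a finite pointed $\Z_2$-complex $Z$ is computed by the free $\F[Q]$-complex $\wt C^*(Z)\otimes\F[Q]$ with differential $d+Q(1+\tau)$. By (F1), the cellular cochain complexes of $I(Y)$ and $I(-Y)$, shifted by $\nu(\pm Y)$, are dual up to quasi-isomorphism of $\F[\Z_2]$-complexes. So the two $\F[Q]$-complexes are dual up to homotopy. By the universal coefficient theorem, their cohomologies modulo torsion are dual. These have rank one by Theorem~\ref{rank}, so their generators lie in opposite degrees.
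\end{proof}

Now take $X$, $S$, $W$ and $\ft_c$ as in \S\ref{covers}, and assume that $c^2=\sigma(X)$.

\begin{prop}\label{local}
The map $BF_W^\tau$ of $\tau$-fixed sets is an isomorphism on cohomology.
\end{prop}

\begin{proof}
Smash $BF_W$ with the maps $BF_{W_i}$, and compose with the duality maps for the $Y_i$. The result is a $G$-map $\Psi\colon E_1^+\to E_2^+$ of representation spheres. (We do not need to identify it with the Bauer--Furuta map of $\wh W$.) By \eqref{add},
\[
E_1-E_2=\ind D_{\wh W}-H^+(\wh W).
\]
The $\tau$-fixed part of the right side is zero, by \eqref{index}. Hence $E_1^\tau\cong E_2^\tau\cong\R^a\oplus\C^n$ as representations of $S^1$, for some $a$ and $n$.

On $G$-fixed sets each Bauer--Furuta map is an equivalence, since $H^+$ has no invariant part, and each $\epsilon$ is a duality between spheres. So $\Psi^G$ has degree $\pm1$. Pull back the $S^1$-equivariant Thom class by $\Psi^\tau$ and restrict it to the fixed sphere. This gives $\deg(\Psi^\tau)U^n=\deg(\Psi^G)U^n$, so $\Psi^\tau$ has odd degree.

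Since $\Psi^\tau$ factors through a smash product with $BF_W^\tau$ as a factor, $BF_W^\tau$ is nonzero on reduced cohomology. By Theorem~\ref{rank}, the reduced cohomology of its source and of its target is one-dimensional.
\end{proof}

\begin{thm}\label{genus}
Under the same assumptions,
\[
\sum_iq_M(K_i)\le g(S)+\tfrac12\bigl(\langle c,[S]\rangle-[S]^2\bigr).
\]
\end{thm}

\begin{proof}
Choose non-torsion classes of least degree in the modules $\wt H^*_{\Z_2}(I(Y_i))$, and form their product with the Thom class of $E'$. By (F4) and the K\"unneth formula for the fixed sets, this product is non-torsion. By (F4) and Proposition~\ref{local}, its pull-back by $BF_W$ is nonzero in $\wt H^*_{\Z_2}(E^+)$. Its degree is therefore at least $\dim E$, that is,
\[
\sum_i\bigl(q^\dagger(K_i)+\nu(Y_i)\bigr)\ge\dim\cI(W).
\]
Now apply \eqref{degree} and Lemma~\ref{dual}.
\end{proof}

\subsection{Basic properties of $q_M(K)$}
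\begin{proof}[Proof of Theorem~\ref{main}, except (iv)]
Take $\wh X=S^4$ and $c=0$. For a Seifert surface pushed into $D^4$, formula \eqref{degree} shows that $\nu(Y)\equiv\frac34\sigma(K)$ modulo $\Z$. Since $q^\dagger(K)+\nu(Y)$ is an integer, so is $q_M(K)$.

Theorem~\ref{genus} with one boundary component is (iii). With two boundary components, it combines with Lemma~\ref{dual} to give
\begin{equation}\label{cob}
|q_M(K)-q_M(K')|\le g(S)
\end{equation}
for every connected cobordism $S\subset[0,1]\times S^3$ between $K$ and $K'$. This proves (i). The standard pair of pants in the complement of three balls has boundary knots $K_1$, $K_2$ and $-(K_1\#K_2)$. It gives $q_M(K_1)+q_M(K_2)\le q_M(K_1\#K_2)$. The same inequality for $-K_1$ and $-K_2$ completes the proof of (ii).

For (v), consider the Gysin sequence
\[
\wt H^{*-1}_{\Z_2}(SWF(-Y))\xrightarrow{\ Q\ }\wt H^*_{\Z_2}(SWF(-Y))\longrightarrow\wt H^*(SWF(-Y)).
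\]
A nonzero class of least degree in the middle group has nonzero image on the right. By (F3), $q^\dagger(-K)\ge m(-K)$.

For (vi), suppose that $Y$ is an L-space. By (F3), $I(Y)$ is a cohomology sphere, and its dimension is then $q^\dagger(K)+\nu(Y)$. We use Borel's formula \cite[Chapter XIII]{Bo}. It states that if $\Gamma\cong\Z_2^2$ acts on a finite complex that is a mod $2$ cohomology sphere, and $n(H)$ is the dimension of the cohomology sphere fixed by $H$, then
\[
n(1)+2n(\Gamma)=\sum_{|H|=2}n(H).
\]
Take $\Gamma=\{\pm1,\pm\tau\}\subset G$, and let $W$ be the cover of $D^4$ branched along a pushed-in Seifert surface. Let $\partial n(H)$ be the value of $n(H)$ for the target of $BF_W$ minus its value for the source. Here the index \eqref{index} is zero, so Proposition~\ref{local} applies to both lifts, and $\partial n(\langle\tau\rangle)=\partial n(\langle-\tau\rangle)=0$. The element $-1$ has the same fixed set as $S^1$. So (F2) gives $\partial n(\langle-1\rangle)=b^+(W)$ and $\partial n(\Gamma)=0$. Borel's formula now gives $\partial n(1)=b^+(W)$.

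On the other hand, $\partial n(1)=q^\dagger(K)+\frac14\sigma(K)+b^+(W)$ by \eqref{dim}. Thus $q^\dagger(K)=-\frac14\sigma(K)$, and $q_M(K)=-\frac12\sigma(K)$. Finally, the branched double cover of a quasi-alternating knot is an L-space \cite[Proposition 3.3]{OS05}.
\end{proof}

\section{Torus knots}

Fix $k\ge2$, and let $T=T(2k,2k+1)$ and $Y=\Sigma_2(T)$. Let $X$ be the blow-up of $D^4\subset\C^2$ at the origin, with exceptional class $e$. The proper transform of the curve $y^{2k}=z^{2k+1}$ is a smooth disk $S\subset X$, with $\partial S=T$ and $[S]=-2ke$. The branched cover $W$ is a resolution of the singularity
\[
x^2=y^{2k}-z^{2k+1}.
\]
In particular it is negative definite. Its first Chern class is $-K_W=\pr^*(-e-\ell)$, where $\ell=-ke$. Put
\[
\gamma=-\tfrac14\bigl(K_W^2+b_2(W)\bigr).
\]
This number is unchanged by blowing up, so it is the same for all resolutions. For $0\le j\le k-1$, set
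\[
\alpha_j=\tfrac12j(j+1),\qquad \beta_j=\tfrac12(k-j)(k-j-1),
\]
and define
\[
P(t)=\sum_{j=0}^{k-1}t^{2(\alpha_j+\beta_j)}-\sum_{j=0}^{k-2}t^{2(\alpha_{j+1}+\beta_j)} .
\]

\subsection{The non-equivariant Floer homology}
We recall N\'emethi's formula \cite[\S\S8, 9, 11]{Ne05}. Let $Y$ be a rational homology sphere that is a singularity link with Seifert invariants $(e_0;(p_l,q_l))$, where $0<q_l<p_l$ and $e_0+\sum q_l/p_l<0$. Define $\eta(0)=0$ and
\[
\eta(i+1)-\eta(i)=\Delta(i)=1-ie_0-\sum_l\lceil iq_l/p_l\rceil\qquad(i\ge0).
\]
Then $HF^+(-Y)$, in the canonical spin$^c$ structure, is supported in the degrees $\gamma+2n$ with $n\in\Z$. Its dimension in degree $\gamma+2n$ is the number of maximal intervals of integers in $\{i\ge0\mid\eta(i)\le n\}$.

\begin{lem}\label{series}
For $Y=\Sigma_2(T)$, the Poincar\'e series of $HF^+(-Y,\s_0)$ is $t^{\gamma-2\beta_0}P(t)/(1-t^2)$.
\end{lem}

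\begin{proof}
The canonical spin$^c$ structure is invariant under the involution, so it is $\s_0$. The equation of the singularity has weights $(k(2k+1),2k+1,2k)$ and degree $2k(2k+1)$. The Seifert fibration therefore has Euler number $-1/(k(2k+1))$. It has one exceptional fiber of order $k$, at $y=0$, and two of order $2k+1$, at $z=0$, which the involution exchanges. The equation
\[
e_0+\frac{q_1}{k}+\frac{2q_2}{2k+1}=-\frac1{k(2k+1)}
\]
forces $q_1=k-1$, $q_2=1$ and $e_0=-1$. Hence
\[
\Delta(i)=1+\lfloor i/k\rfloor-2\lceil i/(2k+1)\rceil .
\]
Write $i=2kj+r$ with $0\le r<2k$. Then $\Delta(i)=1+\lfloor r/k\rfloor-2\lceil(r-j)/(2k+1)\rceil$. For $j\le k-2$, this equals $1$ if $r\le j$, equals $-1$ if $j<r<k$, and equals $0$ if $r\ge k$. For $j\ge k-1$ it is nonnegative.

So for $j=0,\dots,k-2$ in turn, $\eta$ rises by $j+1=\alpha_{j+1}-\alpha_j$ and then falls by $k-1-j=\beta_j-\beta_{j+1}$. After that it is nondecreasing. Its local minima are $\alpha_j+\beta_j-\beta_0$, and its local maxima are $\alpha_{j+1}+\beta_j-\beta_0$. The number of intervals in $\{\eta\le n\}$ is the number of minima at most $n$ minus the number of maxima at most $n$. This is the stated formula.
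\end{proof}

\subsection{The equivariant Floer cohomology}
Let $J\subset R$ be the ideal generated by the elements $U^{\alpha_j}U_1^{\beta_j}$ for $0\le j\le k-1$.

\begin{prop}\label{ideal}
The $R$-module $M=\wt H^*_G(SWF(-Y))$ is isomorphic to $J$, with degrees raised by $\gamma-2\beta_0$.
\end{prop}

\begin{proof}
The ring $R$ is free over $\F[U,U_1]$ with basis $1,Q$. In a monomial ideal in two variables, the relations are freely generated by those between consecutive generators, which here occur at $U^{\alpha_{j+1}}U_1^{\beta_j}$. So the Poincar\'e series of $J$ is
\[
\frac{(1+t)P(t)}{(1-t^2)^2}=\frac{P(t)}{(1-t)(1-t^2)} .
\]
The Gysin sequence $M^{i-1}\xrightarrow{Q}M^i\to\wt H^i_{S^1}(SWF(-Y))$, together with (F3) and Lemma~\ref{series}, now gives
\begin{equation}\label{upper}
\dim M^i\le\sum_{i'\le i}\dim HF^+_{i'}(-Y,\s_0)=\dim J^{\,i-\gamma+2\beta_0}.
\end{equation}

For the lower bound, use the classes $c_j=-(2j+1)e$. For $c=c_j$, the index \eqref{index} is $-\alpha_j\C_0-\beta_j\C_1$. The structures $\ft_{c_j}$ agree on the cap, so \eqref{add} gives
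\[
\cI(W,\ft_{c_j})=\Xi-\alpha_j\C_0-\beta_j\C_1
\]
with $\Xi$ independent of $j$. Combining $BF_{W}$ for $\ft_{c_j}$ with $\epsilon$ gives a $G$-map
\[
E_j^+\wedge I(-Y)\to(E_j'\oplus V^\mu_\lambda)^+ .
\]
Pull back the Thom class and apply the Thom isomorphism for $E_j$. This defines $x_j\in M$. By (F1) and \eqref{dim}, $x_0$ has degree $\nu(Y)-\dim\cI(W,\ft_{c_0})=\gamma$.

Let $\iota\colon M\to R$ be restriction to the sphere $I(-Y)^{S^1}$, followed by the Thom isomorphism. Since $b^+(W)=0$, the map above is an equivalence on $S^1$-fixed sets. Restricting a Thom class to the $S^1$-fixed sphere multiplies it by the Euler class of the complex summand. So $\iota(x_j)$ is the Euler class of the complex summand of $V^\mu_\lambda-\cI(W,\ft_{c_j})$. That is,
\[
\iota(x_j)=\Lambda\,U^{\alpha_j}U_1^{\beta_j},
\]
where $\Lambda$ is a Laurent monomial in $U,U_1$ that does not depend on $j$.

Thus $\Lambda^{-1}\iota$ maps the submodule generated by the $x_j$ onto $J$, lowering degrees by $\gamma-2\beta_0$. By \eqref{upper}, this submodule is all of $M$ and the map is an isomorphism.
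\end{proof}

\begin{cor}\label{family}
We have $q_M(T(2k,2k+1))=k(2k-1)$.
\end{cor}

\begin{proof}
Multiplication by $U$ is injective on $J$. So the Gysin sequence for $S^1$ identifies $\wt H^*_{\Z_2}(SWF(-Y))$ with $J/UJ$, with the same shift. The map $J/UJ\to R/UR=\F[Q]$ has image $(Q^{2\beta_0})$. Its kernel is torsion, because the rank is one. Hence $q^\dagger(-T)=\gamma$. By \eqref{degree} with $c=c_0=-e$,
\[
q_M(T)=\gamma-\tfrac34\sigma(T)=\tfrac12\bigl(\langle c_0,[S]\rangle-[S]^2\bigr)=\tfrac12(-2k+4k^2).\qedhere
\]
\end{proof}

\subsection{The Bennequin inequality}
The passage from one family of torus knots to all braids is standard; see \cite{Ru93,Li04}.

\begin{prop}\label{benn}
If a knot $K$ is the closure of a braid with $n$ strands and exponent sum $w$, then $q_M(K)\ge\frac12(w-n+1)$.
\end{prop}

\begin{proof}
Suppose that the braid word has $L$ letters, and choose an even $N\ge\max(n,L,4)$. Stabilize by appending $\sigma_n\cdots\sigma_{N-1}$, so that the exponent sum becomes $w+N-n$. Cancel each negative letter by inserting a positive generator next to it. The positive word that remains is a subword of $(\sigma_1\cdots\sigma_{N-1})^{N+1}$, so further insertions turn it into this word, whose closure is $T(N,N+1)$.

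Each insertion is an oriented band move, and there are $N^2-1-(w+N-n)$ of them. They form a connected cobordism whose genus is half this number. By \eqref{cob} and Corollary~\ref{family},
\[
2q_M(K)\ge N(N-1)-(N^2-1-w-N+n)=w-n+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Proposition~\ref{benn} with $n=p$ and $w=q(p-1)$ gives $q_M(T(p,q))\ge\frac12(p-1)(q-1)$. The opposite inequality is (iii), applied to the standard Seifert surface. This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Proof of the adjunction equality}

\begin{proof}[Proof of Theorem~\ref{adj}]
The filling $X$ is diffeomorphic to a blow-up of $D^4$ \cite{El90,Mc90}. Put $c=c_1(\omega)$. Gompf's formula \cite{Go98} reads $-\frac12=d_3(\xi_{\rm std})=\frac14\bigl(c^2-3\sigma(X)-2\chi(X)\bigr)$, so $c^2=\sigma(X)$. The relative adjunction formula \cite[Lemma 2.13]{EG} states that\footnote{This computation of Chern numbers also holds for weak fillings. Along $K$, the plane $TS$ is the graph of a linear map from the symplectic complement $\xi_{\rm std}^\omega$ to $\xi_{\rm std}$, and scaling this map to zero is a homotopy through symplectic planes.}
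\[
\langle c,[S]\rangle=1-2g(S)+\slk(K)+[S]^2 .
\]
Theorem~\ref{genus} therefore gives
\[
q_M(K)\le g(S)+\tfrac12\bigl(\langle c,[S]\rangle-[S]^2\bigr)=\tfrac12(\slk(K)+1).
\]
By Bennequin \cite{Be}, $K$ is transversely isotopic to a closed braid, and $\slk(K)=w-n$. So Proposition~\ref{benn} is the opposite inequality.
\end{proof}

\begin{rem}
Let $\wt\xi$ be the induced contact structure on $\Sigma_2(K)$. Ito's formula \cite{It17} is $d_3(\wt\xi)=-\frac34\sigma(K)-\frac12\slk(K)-1$. It turns Theorem~\ref{adj} into
\[
q_M(K)=-d_3(\wt\xi)-\tfrac12-\tfrac34\sigma(K).
\]
This is the remaining identity of \cite[Theorem 1.13]{IT24}, where the last term is printed with the opposite sign. The right-handed trefoil, with $d_3=0$ and $q_M=1$, confirms the sign given here.
\end{rem}

\end{document}
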